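\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dive}{div}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\un}{\mathbf 1}

\begin{document}
\title[The fundamental group under the optimal spectral Ricci assumption]{Uniform estimates for the fundamental group under the optimal spectral Ricci curvature assumption}
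\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a closed Riemannian manifold and let $\rho$ be the lowest eigenvalue of its Ricci tensor. We show that if the Schr\"odinger operator $\frac{n-1}{n-2}\Delta+\rho$ is positive, then the finite group $\pi_1(M)$ is generated by $O(n\log n)$ elements and has a nilpotent subgroup of length at most $n$ whose index is bounded in terms of $n$ alone. If the operator is at least $n-1$, then every nontrivial free homotopy class contains a closed geodesic of length at most $\pi$. The constants $\frac{n-1}{n-2}$ and $\pi$ are optimal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The Bonnet--Myers theorem survives when the Ricci curvature is positive only in a spectral sense. Let $\rho$ be the lowest eigenvalue of the Ricci tensor of a closed manifold $M^n$, $n\ge3$. G.~Carron and C.~Rose (\cite[Theorem A]{CR}) proved that a positive lower bound for the operator $\epsilon\Delta+\rho$ bounds the diameter when $\epsilon<\frac3{n+4}$, and makes $\pi_1(M)$ finite when $\epsilon\le\frac1{n-2}$. Both ranges have since been extended. The diameter is bounded for $\epsilon<\frac4{n-1}$, with a constant that goes back to Y.~Shen and R.~Ye (\cite{SY}) and that H.~Hong and G.~Wang showed to be optimal (\cite{HW}). G.~Antonelli and K.~Xu (\cite{AX}) proved that $\pi_1(M)$ is finite for all $\epsilon\le\frac{n-1}{n-2}$, and that this fails for larger $\epsilon$.

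For pointwise positive Ricci curvature much more than finiteness is known. By the work of V.~Kapovitch and B.~Wilking (\cite[Corollary 2 and Theorem 3]{KW}), the fundamental group has boundedly many generators and a nilpotent subgroup of bounded index and of length at most $n$. For $\epsilon<\frac1{n-2}$, a conformal change turns the spectral hypothesis into a Bakry--\'Emery bound of finite dimension (see \cite{CMMR}), to which the Margulis lemma of \cite{DSZZ} applies. That dimension tends to infinity as $\epsilon\to\frac1{n-2}$. We obtain here the conclusions of Kapovitch and Wilking in the whole range $\epsilon\le\frac{n-1}{n-2}$, endpoint included, with constants that do not depend on $\epsilon$.

\subsection{}
We fix some notation. Manifolds are connected and $n\ge3$. The Laplacian $\Delta$ is the non negative one, and $\rho(x)$ is the minimum of $\Ric_x(v,v)$ over unit vectors $v$. We set
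$$\gamma=\frac{n-1}{n-2}.$$
Unless other parameters are indicated, $c$ and $C$ are positive constants depending only on $n$, and ``bounded'' means bounded by such a constant.

As in \cite{KW}, generators $b_1,\dots,b_l$ of a group form a \emph{nilpotent basis of length $l$} if $[b_i,b_j]\in\langle b_1,\dots,b_{i-1}\rangle$ whenever $i<j$. In a finite group, the subgroups $\langle b_1,\dots,b_i\rangle$ then form a central series with cyclic factors.

\subsection{}
Our main result is the following.

\begin{theo}\label{main}
Let $(M^n,g)$ be a closed Riemannian manifold. Assume that for some $\epsilon\in\left[0,\frac{n-1}{n-2}\right]$ and some $k>0$, the operator
$$\epsilon\Delta+\rho-(n-1)k^2$$
is non negative.
\begin{enumerate}[i)]
\item The finite group $\pi_1(M)$ has a subgroup of index at most $C_n$ with a nilpotent basis of length at most $n$. The constant $C_n$ depends only on $n$.
\item Every subgroup of $\pi_1(M)$ is generated by at most $1+3(n+1)\log_2(n+1)$ elements.
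\item Every nontrivial free homotopy class contains a closed geodesic of length at most $\pi/k$.
\end{enumerate}
\end{theo}

\begin{rems}\leavevmode
\begin{enumerate}
\item The range of $\epsilon$ is optimal. For every $\epsilon>\gamma$, connected sums of any number of copies of $\mathbb S^1\times\mathbb S^{n-1}$ carry metrics with $\epsilon\Delta+\rho>0$ (\cite{AX2}). For one given metric, strict positivity lets one decrease $\epsilon$ slightly, but by an uncontrolled amount. This is why the independence of $C_n$ from $\epsilon$ matters.
\item Assertion i) makes finiteness quantitative. If $e$ is the largest order of an element of $\pi_1(M)$, then $|\pi_1(M)|\le C_n\,e^n$.
\item Even when $\Ric>0$, one cannot in general replace ``nilpotent'' by ``abelian'' (\cite{BNS}), nor the length $n$ by a number less than $n-4$. Indeed, suitable torus bundles over connected sums of copies of $\mathbb{CP}^2$ have fundamental group $(\mathbb Z/p)^{n-4}$ and positive Ricci curvature (\cite{Per,GPT}). We do not determine the best length, and we do not claim that the bound in ii) is sharp.
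\item Equality holds in iii) for round projective spaces. For $n\ge4$ and $\epsilon>\frac4{n-1}$ the hypothesis gives no bound on the diameter (\cite{AX}), so iii) cannot come from a diameter estimate.
\item The proofs of i) and ii) use a theorem of R.~Guralnick and A.~Lucchini that depends on the classification of finite simple groups.
\end{enumerate}
\end{rems}

Let $\kappa_T(V)=\|\int_0^Te^{-t\Delta}V\,dt\|_\infty$ be the Kato constant of a continuous function $V\ge0$. If $\kappa_T(V)\le1-e^{-aT}$, then $\Delta-V\ge-a$ (see \cite[Section 1]{CR}). Taking $V=(\rho-\lambda)_-/\gamma$ and $a<\lambda/\gamma$, we obtain:

\begin{coro}
Let $(M^n,g)$ be closed. If for some $\lambda,T>0$
$$\kappa_T\big((\rho-\lambda)_-\big)<\frac{n-1}{n-2}\Big(1-e^{-\frac{n-2}{n-1}\lambda T}\Big),$$
then $\pi_1(M)$ satisfies conclusions i) and ii) of Theorem~\ref{main}.
\end{coro}

The proof in \cite{KW} rests on the structure of Ricci limit spaces. We use no limit space. To a pair of points $x,y$ of the universal cover we attach the set of deck transformations that do not move $y$ away from $x$. These sets are large, and they multiply along geodesics. At a Fermat point of three endpoints the corresponding sets are almost disjoint, which forces a relation between their large Fourier coefficients. This relation produces a character with few conjugates. We pass to its kernel and repeat, and a volume count stops the process after at most $n$ steps.

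Section~2 introduces a conformal metric, proves iii) and collects the comparison estimates. Section~3 proves ii). Section~4 constructs the Fermat points, and Section~5 proves i).

\section{A conformal change and the length of closed geodesics}

\subsection{The conformal metric}
The conformal change used here comes from \cite{SY}. The computation is also in \cite{CMMR,HW}.

Since $\Delta\ge0$, the hypothesis of Theorem~\ref{main} holds with $\epsilon=\gamma$. Fix $0<\lambda<(n-1)k^2$. The function $\rho$ is Lipschitz, so the positive first eigenfunction of $\gamma\Delta+\rho$ is of class $C^2$. Approximating it in $C^2$ gives a smooth $u>0$ with $\gamma\Delta u+\rho u\ge\lambda u$. Let
$$\omega=\log u,\qquad \bar g=u^{2\gamma}g .$$

\begin{lem}
The Ricci tensor and the Hessian of $\bar g$ satisfy
\begin{equation}\label{curv}
\overline{\Ric}+(n-1)\frac{\bar\nabla du}{u}\ \ge\ \lambda g+|d\omega|^2_{\bar g}\,\bar g-d\omega\otimes d\omega .
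\end{equation}
\end{lem}
\proof
For $\bar g=e^{2f}g$, the conformal transformation laws give
$$\overline{\Ric}+(n-2)\bar\nabla df=\Ric+(\Delta f)g-(n-2)\,df\otimes df .$$
We take $f=\gamma\omega$, so that $(n-2)f=(n-1)\omega$, and we add $(n-1)\,d\omega\otimes d\omega$ to both sides. As $\Delta\omega=\Delta u/u+|d\omega|_g^2$ and $(n-1)(\gamma-1)=\gamma$, the left hand side of \eqref{curv} equals
$$\Ric+\gamma\frac{\Delta u}{u}g+\gamma\big(|d\omega|_g^2\,g-d\omega\otimes d\omega\big).$$
The tensor in brackets is non negative and conformally invariant, and $\gamma\ge1$.
\endproof

Along a $\bar g$-geodesic with arclength $\ell$, we use the parameter $s$ defined by $ds=u^{-2}d\ell$.

\subsection{Closed geodesics}
\proof[Proof of Theorem~\ref{main}, iii)]
Let $\sigma$ be a closed curve of least $\bar g$-length in the given class, and let $S=\int_\sigma ds$. Let $f$ be a function on one period of $\sigma$ that vanishes at both ends. Let $e_1,\dots,e_{n-1}$ be a parallel orthonormal frame of the normal bundle on this period. The second variation of $\bar g$-length is non negative on each field $ufe_i$. With primes denoting derivatives in $\ell$, we have $((uf)')^2=u^2f'^2+(uu'f^2)'-uu''f^2$. Summing over $i$ and using \eqref{curv}, we get
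$$\lambda\int u^{2-2\gamma}f^2\,d\ell\le(n-1)\int\Big(\frac{df}{ds}\Big)^2ds .$$
We apply this to $\sin(\pi s/S)$ on $[0,S]$ and to $\cos(\pi s/S)$ on $[S/2,3S/2]$. Adding the results gives $\lambda\int_\sigma u^{2-2\gamma}d\ell\le(n-1)\pi^2/S$. Hence the $g$-length of $\sigma$ satisfies
$$\Big(\int_\sigma u^{-\gamma}d\ell\Big)^2\le\int_\sigma u^{-2}d\ell\int_\sigma u^{2-2\gamma}d\ell\le\frac{(n-1)\pi^2}{\lambda}.$$
A curve of least $g$-length in the class is a closed geodesic and obeys the same bound. It remains to let $\lambda\to(n-1)k^2$.
\endproof

\subsection{Comparison estimates}
From now on $X$ is a covering of $M$. It is closed, since $\pi_1(M)$ is finite by \cite[Theorem 1]{AX}. We lift $\bar g$ and $u$ to $X$, and \emph{all metric notions refer to $\bar g$}. We write $d_x=d(x,\cdot)$ and we set
$$\mu=u^{-n-1}\,\mathrm{vol}_{\bar g},\qquad \cL h=\dive_\mu(u^2\nabla h)=u^2\big(\tr\nabla dh-(n-1)\langle d\omega,dh\rangle\big).$$
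Note that $\cL$ is a non positive operator. Multiplying $u$ by a constant while keeping $\bar g$ does not affect \eqref{curv}, so we assume $\mu(X)=1$. We write $\mu_2=\mu\otimes\mu$.

Inequality \eqref{curv} implies the weighted Ricci bound studied by W.~Wylie and D.~Yeroshkin. The parameter $s$, the measure $\mu$ and the volume comparison below are theirs (\cite{WY}; see also \cite{AX,HW}).

\begin{lem}\label{jacobi}
Let $Y$ be a normal Jacobi tensor along a geodesic, with $Y^TY'$ symmetric. On an interval where $\det Y>0$, the function $a_Y=u^{-1}(\det Y)^{1/(n-1)}$ is concave in $s$.
\end{lem}
\proof
By the Riccati inequality and \eqref{curv}, $y=(\det Y)^{1/(n-1)}$ satisfies $y''/y\le u''/u$. Hence $da_Y/ds=y'u-yu'$ is non increasing.
\endproof

We tacitly discard the null set of pairs $(x,y)$ with $y=x$ or with $y$ in the cut locus of $x$. Let $s(x,y)$ be the $s$-length of the minimizing geodesic $[x,y]$, and let $[x,y]_t$ be its point at $s$-distance $t\,s(x,y)$ from $x$. Halves, quarters and \emph{pieces} of a geodesic are always parts of equal $s$-length. We identify a piece with the pair of its endpoints.

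For a unit vector $v\in T_zX$, let $\Exp_z(sv)$ be the point with parameter $s$ on the geodesic issued from $v$. Let $\cD_z\subset T_zX$ be the star-shaped domain that corresponds to the complement of the cut locus. We write $dp$ for $u(z)^{n-1}$ times the Lebesgue measure of $T_zX$, and $\Exp_z^*\mu=J_z(p)\,dp$ on $\cD_z$. We put $J_z=0$ outside $\cD_z$, so that $\int J_z\,dp=1$.

\begin{cor}\label{comp}\leavevmode
\begin{enumerate}[a)]
\item The function $J_z$ is at most $1$ and is non increasing along rays. Off $z$ and its cut locus, $\cL d_z\le(n-1)/s(z,\cdot)$.
\item If $y$ has law $\mu$ and $0<t\le1$, then $[z,y]_t$ has law at most $t^{-n}\mu$. If $(x,y)$ has law $\mu_2$ and $[x,y]$ is cut into $m$ pieces, then each piece has law at most $m^n\mu_2$.
\item Let $p$ have law $J_z\,dp$, and let $p'=tp$ be a copy of $p$ that is conditionally independent of $p$ given $p/|p|$. Given $p$, the law of $t$ is at most $n\,dt/t$.
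\end{enumerate}
\end{cor}
\proof
Take $Y(0)=0$, $Y'(0)=I$ and $a=a_Y$. Then $a(0)=0$ and $\frac{da}{ds}(0)=u(z)$, while
$$J_z(sv)=\Big(\frac{a(s)}{u(z)s}\Big)^{n-1},\qquad \cL d_z=(n-1)\frac{d\log a}{ds}.$$
So a) follows from the concavity of $a$. The first part of b) follows from $J_z(tp)\ge J_z(p)$. For the second part, we contract towards one endpoint and then towards the other. Finally, $\int_0^\infty J_z(rv)r^{n-1}dr\ge J_z(sv)s^n/n$ for every $s$. Thus the conditional density of $|p'|$ at $s$ is at most $n/s$, which is c).
\endproof

\subsection{A Hessian estimate}
The last two terms of \eqref{curv} are what makes the next estimate possible.

\begin{lem}\label{hess}
For every smooth $h$ there is a continuous $\Xi\ge0$ with $\int\Xi^2d\mu\le\int(\cL h)^2d\mu$, such that for every geodesic $\sigma$ from $x$ to $y$
$$\big||\nabla h|(x)-|\nabla h|(y)\big|\le\int_\sigma\Xi\,ds .$$
\end{lem}
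\proof
Let $b=\langle d\omega,dh\rangle$ and $Z=\nabla dh+dh\otimes d\omega-b\,\bar g$. We set $\Xi=u^2|Z|$. Since $Z(\cdot,\nabla h)=\frac12d|\nabla h|^2$, the estimate along geodesics holds.

By \eqref{curv}, $\Ric+(n-1)\nabla d\omega\ge|d\omega|^2\bar g-n\,d\omega\otimes d\omega$. The weighted Bochner formula for $u^{-2}\cL$ therefore gives
\begin{align*}
&\tfrac12u^{-4}\dive_\mu\big(u^4\nabla|\nabla h|^2\big)-u^{-2}\langle\nabla h,\nabla\cL h\rangle\\
&\quad\ge|\nabla dh|^2+2\nabla dh(\nabla h,\nabla\omega)-2b\big(\tr\nabla dh-(n-1)b\big)+|d\omega|^2|dh|^2-nb^2 .
\end{align*}
The right hand side equals $|Z|^2$. We multiply by $u^4$ and integrate against $\mu$.
\endproof

\section{The number of generators}

\subsection{Shortening sets}
Let $G$ be a group of deck transformations of $X$. It acts freely and preserves $\bar g$ and $u$. We define
$$B_G(x,y)=\{a\in G\colon d(x,ay)\le d(x,y)\}.$$
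This set contains $1$, and $B_G(y,x)=B_G(x,y)^{-1}$. The \emph{density} of a subset $B$ of a finite group $G$ is $|B|/|G|$.

\begin{lem}\label{short}\leavevmode
\begin{enumerate}[a)]
\item Let $x=x_0,x_1,\dots,x_m=y$ lie in this order on $[x,y]$, and let $b_i\in B_G(x_{i-1},x_i)$. Then $b_1\cdots b_m\in B_G(x,y)$. If this product is $1$, then every $b_i$ is $1$.
\item Let $K$ be a normal subgroup of $G$ and let $t>0$. The pairs $(x,y)$ for which the image of $B_G(x,y)$ in $G/K$ has density at most $t$ lie in a set $F(G,K,t)$ with the following properties. It is invariant under the action of $K$ on $y$, and it contains at most a fraction $t$ of each set $\{x\}\times Gy$. In particular its measure is at most $t$.
\end{enumerate}
\end{lem}
\proof
The broken geodesic through the points $b_1\cdots b_ix_i$ has length at most $d(x,y)$, which gives the first claim. If it ends at $y$, it is the geodesic $[x,y]$ and its $i$-th segment has length $d(x_{i-1},x_i)$. Then $b_1\cdots b_ix_i=x_i$ for all $i$, and freeness gives a).

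For b), let $F(G,K,t)$ be the set of pairs for which at most $t[G:K]$ cosets $aK$ satisfy $d(x,aKy)\le d(x,Ky)$. Every such coset meets $B_G(x,y)$. The two properties follow by ordering the $K$-orbits in $Gy$ by their distance to $x$.
\endproof

\subsection{Bounded generation}
The next argument is close in spirit to S.~Ivanov's proof that an $m$-fold covering multiplies the diameter by at most $m$.

\proof[Proof of Theorem~\ref{main}, ii)]
Let $P$ be a nontrivial $p$-subgroup of $\pi_1(M)$, let $\Phi(P)$ be its Frattini subgroup, and let $l$ be its minimal number of generators. The group $G=P/\Phi(P)\cong(\mathbb Z/p)^l$ acts on $X=\widetilde M/\Phi(P)$. Cut a random geodesic into $m=lp$ pieces. By Corollary~\ref{comp} and Lemma~\ref{short}, a given piece has $B_G=\{1\}$ with probability at most $m^n/p^l$.

Suppose that $p^l>m^{n+1}$. Then on some geodesic we can choose $b_i\ne1$ in the set $B_G$ of every piece. Any sequence of more than $l(p-1)$ elements of $(\mathbb Z/p)^l$ has a nonempty subsequence with trivial product (\cite{Ols}). Replacing the other $b_i$ by $1$ contradicts Lemma~\ref{short}~a).

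Hence $p^l\le(lp)^{n+1}$. This gives $l\le(n+1)\log_2(2l)$, and so $l\le3(n+1)\log_2(n+1)$. Finally, a finite group whose Sylow subgroups are all generated by $l$ elements is generated by $l+1$ elements (\cite{Gur,Luc}).
\endproof

\subsection{Small quotients}
From now on $X=\widetilde M$. For $G\le\pi_1(M)$ and an integer $q$, let $G[q]$ be the intersection of the subgroups of $G$ of index at most $q$. It is characteristic in $G$. By ii), the number of homomorphisms from $G$ to the symmetric group on $q$ letters is bounded in terms of $n$ and $q$. Hence
$$[G:G[q]]\le I(q)$$
for some $I(q)$ depending only on $n$ and $q$.

\begin{lem}\label{sat}
Let $H\le\pi_1(M)$, $0<\eta<1$ and $q\ge2/\eta$. There is a characteristic subgroup $G$ of $H$, of index at most $C(n,q,\eta)$, such that $B_G(x,y)$ maps onto $G/G[q]$ for all pairs $(x,y)$ outside a set of measure at most $\eta$.
\end{lem}
\proof
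Let $H^0=H$ and $H^{j+1}=H^j[q]$. The groups $Q_j=H^{2j}/H^{2j+2}$ have order at most $I=I(q)^2$. Suppose that the conclusion fails for $G=H^{2j+1}$ for each $j=0,\dots,l-1$. It is enough to bound $l$.

Cut $[x,y]$ into $m=4I2^I$ pieces and consider the images in $Q_j$ of their sets $B_{H^{2j}}$. Suppose that $I$ pieces have the same image $\bar B$, of density greater than $\eta/2$. By Lemma~\ref{short}~a), the image of $B_{H^{2j}}(x,y)$ contains $\bar B^I=\langle\bar B\rangle$. This subgroup has index at most $q$, so it contains $H^{2j+1}/H^{2j+2}$.

Therefore, for a pair at which the conclusion fails, at least three quarters of the pieces lie in $F_j=F(H^{2j},H^{2j+2},\eta/2)$. So a random piece of a random geodesic lies in $F_j$ with probability at least $3\eta/4$.

Now subtract from $\un_{F_j}$ its average over the action of $H^{2j}$ on $y$. This average is at most $\eta/2$. The differences are orthogonal in $L^2(\mu_2)$, because the $j$-th one is invariant under $H^{2j+2}$ and has zero average over $H^{2j}$. Hence $\sum_j\un_{F_j}\le l\eta/2+\varphi$ with $\|\varphi\|_2\le\sqrt l$. The law of the random piece has density at most $m^n$. The Cauchy--Schwarz inequality gives $l\eta/4\le\sqrt{m^nl}$, which bounds $l$.
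\endproof

\section{Fermat points}

At the exponent $\gamma$, the comparison estimates give no control on the derivative of $u$ along geodesics. In particular $s(x,y)$ need not be comparable with $d(x,y)$. We must nevertheless produce geodesics of comparable $s$-lengths that meet at a point. We first find the right scale.

\subsection{A reference scale}
\begin{prop}\label{scale}
There are a smooth function $h$, a number $L>0$ and a probability measure $\nu=\theta\mu$ such that $|\cL h|\le1$, $|\nabla h|\ge L$ on $\{\theta>0\}$, and
\begin{equation}\label{line}
\int_\sigma\theta\,ds\le CL\quad\text{for every minimizing geodesic }\sigma .
\end{equation}
\end{prop}
\proof
If $d(x,y)\le2r$, one of the two halves of $[x,y]$ has length at most $r$. Corollary~\ref{comp}~b) then gives
$$\mu_2\{d\le2r\}\le2^{n+1}\mu_2\{d\le r\}.$$
Choose $r$ such that the largest measure of a ball of radius $r$ is $1/2$. Then $\mu_2\{d\le2r\}\ge1/4$, so $\mu_2\{d\le r/2\}\ge c_0:=4^{-n-2}$. Hence there is a point $o$ with $\mu\{d_o\le r/2\}\ge c_0$, and we also have $\mu\{d_o\ge r\}\ge1/2$.

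Choose a smooth function of mean zero, bounded by $1$, that vanishes on $\{r/2\le d_o\le r\}$ and has integral $c_0/2$ on $\{d_o\le r/2\}$. We write it as $\cL h$ and we set $\zeta=|\nabla h|$. Integrating $\cL h$ against $\min\{r/2,(r-d_o)_+\}$ gives
$$D:=\int_{\{d_o\le r\}}u^2\zeta\,d\mu\ge c_0r/4 .$$
Let $\theta_0=D^{-1}u^2\un_{\{d_o\le r\}}$. Then $\nu_0=\zeta\theta_0\mu$ is a probability measure. Along any minimizing geodesic we have $\int\theta_0\,ds\le2r/D\le C$.

We now show that $\zeta$ is roughly constant on a set of definite $\nu_0$-measure. The argument is modelled on the segment inequality of \cite{CC}. Let $\Xi$ be given by Lemma~\ref{hess}, so that $\int\Xi^2d\mu\le1$. Let $e(x,y)$ be the integral of $(1+\Xi^2)\,ds$ over the half of $[x,y]$ that contains $x$. In polar coordinates at $y$, the density $J_y(sv)s^{n-1}$ of $\mu$ is at most $2^{n-1}$ times its value at any $s'\in[s/2,s]$. Exchanging the integrations in $s$ and $s'$, we get for every $y$
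$$\int\frac{e(x,y)}{\zeta(x)}\,d\nu_0(x)\le\int e(x,y)\theta_0(x)\,d\mu(x)\le C\int(1+\Xi^2)\,d\mu\le C .$$
Let $x,y$ be independent with law $\nu_0$. For some $K=K(n)$, with probability at least $1/2$ we have both $e(x,y)\le K\zeta(x)$ and $e(y,x)\le K\zeta(y)$. If, say, $\zeta(x)\le\zeta(y)$, then $s(x,y)\le2K\zeta(x)$ and $\int_{[x,y]}\Xi^2ds\le2K\zeta(y)$. Lemma~\ref{hess} gives
$$(\zeta(x)-\zeta(y))^2\le4K^2\zeta(x)\zeta(y).$$
So the ratio of $\zeta(x)$ and $\zeta(y)$ is bounded with probability at least $1/2$. Hence there is $L>0$ such that $U=\{L\le\zeta\le2L\}$ has $\nu_0(U)\ge c$. Then $\int_U\theta_0\,d\mu\ge c/(2L)$, and we take $\theta=\theta_0\un_U/\int_U\theta_0\,d\mu$.
\endproof

\subsection{Rich sets}
Let $f$ be a Lipschitz function on $X$ and let $R>0$. A \emph{tripod} is a point $z$ where $f$ is differentiable, together with vectors $p_1,p_2,p_3\in\cD_z$, such that $R\le|p_i|\le2R$ and $z$ is the only minimum point of
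$$f+\sum_{i=1}^3|p_i|\,d_{y_i},\qquad y_i=\Exp_zp_i .$$
Then $p_1+p_2+p_3=\nabla f(z)$. The pairs $(z,y_i)$ are the \emph{legs} of the tripod. We equip the set of tripods with the measure
$$d\tau=J_z(p_1)J_z(p_2)J_z(p_3)\,dp_1\,dp_2\,d\mu(z).$$
It is symmetric in the three indices. Its image under each map $(z,y_i)$ is at most $\mu_2$, since $J_z\le1$ and $\int J_z\,dp=1$.

A set $E\subset X\times X$ is \emph{$\beta$-rich} if, for some $f$ and $R$, the tripods with all three legs in $E$ have $\tau$-measure at least $\beta$.

\begin{prop}\label{rich}
There is $c_n>0$ with the following property. For every $\alpha\in(0,1)$ there are $\beta=\beta(n,\alpha)>0$ and a set $\Omega_\alpha\subset X\times X$ with $\mu_2(\Omega_\alpha)\ge c_n$, all of whose subsets of measure at least $\alpha$ are $\beta$-rich.
\end{prop}

It is essential that $c_n$ does not depend on $\alpha$. The proof is a Jacobian estimate of Alexandrov--Bakelman--Pucci type. Compare \cite{Cab}, and \cite{KP} for barycenters.

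\proof
\emph{Step 1: a random Fermat point.} Let $N=\lceil12/\alpha\rceil$. The number $\delta=\delta(n,N)\le1/(8N)$ will be fixed in Step~3. With $h,L,\nu$ as in Proposition~\ref{scale}, choose independently:
\begin{itemize}
\item points $x_0,\dots,x_N$ with law $\nu$;
\item a weight $w_0$, uniform in $W_0=[L/8,L/4]$;
\item weights $w_i$, uniform in $W_i=[\delta L,2\delta L]$, for $1\le i\le N$.
\end{itemize}
Let $z$ be a minimum point of $\Phi=h+\sum_iw_id_{x_i}$. We write $\sigma_i=[z,x_i]$ and $s_i=s(z,x_i)$, and we let $v_i$ be the initial unit vector of $\sigma_i$.

These objects are well defined. Minimality gives $|\nabla h|(z)\le\sum w_i\le L/2$, so $z\ne x_i$. Each $d_{x_j}$ has a smooth upper barrier at $z$. Hence each $d_{x_i}$ also has a smooth lower barrier there, which is impossible on the cut locus (\cite[Proposition 2.5]{CMS}). Moreover $\min\Phi$ is a Lipschitz function of $(x_0,w_0)$. Where its differential exists, it determines $d(z,x_0)$ and $\nabla d_z(x_0)$. So $z$ is almost surely unique.

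By Corollary~\ref{comp}~a) and Lemma~\ref{hess},
\begin{equation}\label{basic}
\cL\Phi(z)\le\Lambda:=1+(n-1)\sum_i\frac{w_i}{s_i},\qquad \int_{\sigma_i}\Xi^2ds\ge\frac{L^2}{4s_i}.
\end{equation}

\emph{Step 2: the Jacobian.} Fix $i$ and condition on the $(x_j,w_j)$ with $j\ne i$. Let $\Psi=h+\sum_{j\ne i}w_jd_{x_j}$. At a point $z$ where all these terms are smooth and $\nabla\Psi\ne0$, write $\nabla\Psi(z)=wv$ with $w>0$ and $|v|=1$. For $sv\in\cD_z$ we set
$$x=\Exp_z(sv),\qquad \Pi(z,s)=(x,w),\qquad \cH=\nabla d(\Psi+w\,d_x)(z).$$
Let $\cN$ be the set of $(z,s)$ such that $w\in W_i$, $\cH>0$, and $z$ is the only minimum point of $\Psi+w\,d_x$. The map $\Pi$ is injective on $\cN$. If $(z,s)\in\cN$ and $0<s'<s$, then $(z,s')\in\cN$. Indeed, for $x'=\Exp_z(s'v)$, the function $d_{x'}-d_x$ is minimal at $z$.

Let $\cJ$ be the Jacobian of $\Pi$ with respect to $d\mu\,ds$ and $d\mu\,dw$. By Sard's theorem and the change of variables formula, the conditional law of $(z,s_i)$ is
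\begin{equation}\label{law}
|W_i|^{-1}\,\theta(x)\,\cJ(z,s)\,\un_{\cN}\,d\mu(z)\,ds .
\end{equation}

To compute $\cJ$, let $Y_0,Y_1$ be the normal Jacobi tensors along $[z,x]$ with initial data $(I,0)$ and $(0,I)$. On $v^\perp$, the Hessian of $d_x$ at $z$ is $Y_1^{-1}Y_0$. The differential of $\Pi$ sends $\xi\in T_zX$ to a vector whose $w$-component is $\langle\cH\xi,v\rangle$, and whose component normal to the geodesic is
$$Y_0\xi^\perp+w^{-1}Y_1(\nabla_\xi\nabla\Psi)^\perp=w^{-1}Y_1(\cH\xi)^\perp .$$
It sends $\partial_s$ to a tangent vector of length $u(x)^2$. Hence on $\cN$
$$\cJ=u(z)^{n+1}u(x)^{1-n}w^{1-n}\det Y_1\det\cH=u(z)^{2n}\det\cH\,\Big(\frac sw\Big)^{n-1}J_z(sv).$$
As $z$ is a critical point, $u(z)^2\tr\cH=\cL\Phi(z)$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
\cJ(z,s)\le(\Lambda/n)^n(s/w)^{n-1}J_z(sv).
\end{equation}

Next, $\nabla d\Psi(v,v)=\cH(v,v)>0$. Let $\Sigma$ be the Schur complement of this entry in $\nabla d\Psi$. It is a symmetric operator on $v^\perp$ with $\tr\Sigma\le\tr\nabla d\Psi$. For $Y=Y_0+w^{-1}Y_1\Sigma$, the formula for $\cJ$ reads
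$$\cJ(z,s)=u(z)^{n+1}\,\nabla d\Psi(v,v)\,a_Y(s)^{n-1}.$$
By Lemma~\ref{jacobi}, $\cJ^{1/(n-1)}$ is concave in $s$, and hence so is $\log\cJ$. The derivative of $\log\cJ$ at $s=0$ is
$$u(z)^2\big(w^{-1}\tr\Sigma-(n-1)d\omega(v)\big)\le\cL\Psi(z)/w\le\Lambda/w .$$
It follows that $\cJ(z,s)\le2^{n-1}\cJ(z,s')$ for $s'\in[s/2,s]$, and that $\cJ(z,s)\le e^{s\Lambda/w}\cJ(z,s')$ for $s'\in(0,s]$.

We insert these bounds in \eqref{law}, exchange the integrations in $s$ and $s'$, and use \eqref{line}. By injectivity, $\int_{\cN}\varphi(x)\cJ\,d\mu\,ds\le|W_i|\int\varphi\,d\mu$ for every $\varphi\ge0$. If $\sigma_i^+$ is the half of $\sigma_i$ that contains $x_i$, we obtain for $t\ge0$
\begin{align}
\EE\int_{\sigma_i^+}\varphi\,ds&\le CL\int\varphi\,d\mu,\label{half}\\
\EE\Big[\un_{\{s_i\Lambda\le tw_i\}}\int_{\sigma_i}\varphi\,ds\Big]&\le Ce^tL\int\varphi\,d\mu.\label{whole}
\end{align}

\emph{Step 3: the lengths are comparable with $L$.} Take $\varphi=1$ in \eqref{half}. Take $\varphi=\Xi^2$ in \eqref{whole} and use \eqref{basic}. This gives
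$$\EE\,s_i\le CL,\qquad \PP(s_i\le\varepsilon L,\ s_i\Lambda\le tw_i)\le Ce^t\varepsilon .$$
Let $\Theta$ be the largest of the numbers $1$, $w_0/s_0$ and $Nw_i/s_i$ for $i\ge1$. Then $\Lambda\le2n\Theta$.

If $\Theta=Nw_i/s_i$, then $s_i\le2N\delta L$ and $s_i\Lambda\le2nNw_i$. The probability that this happens for some $i\ge1$ is at most $CN^2e^{2nN}\delta$. We fix $\delta$ so that it is at most $1/8$. If $\Theta=w_0/s_0>K$, then $s_0\le L/K$ and $s_0\Lambda\le2nw_0$, and this has probability at most $C/K$. So for some $K=K(n)$ the event
$$\cG=\{\Lambda\le2nK,\ s_0\le KL\}$$
has probability at least $3/4$.

Apply \eqref{law}, \eqref{amgm} and \eqref{line} with $i=0$. Given the $(x_j,w_j)$ with $j\ge1$, the law of $z$ restricted to $\cG$ is at most $C\mu$. In particular the law of $(z,x_1)$ restricted to $\cG$ is at most $C\mu\otimes\nu$. We use Corollary~\ref{comp}~b), with centre $x_1$, on the first half of $\sigma_1$, and \eqref{half} on the second half. This gives
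$$\EE\Big[\un_{\cG\cap\{s_1\le L\}}\int_{\sigma_1}\Xi^2ds\Big]\le CL .$$
By \eqref{basic}, $\PP(\cG,\ s_1\le\varepsilon L)\le C\varepsilon$. So for some $K'=K'(n)$, each event
$$\cG_i=\cG\cap\{L/K'<s_i\le K'L\},\qquad 1\le i\le N,$$
has probability at least $1/2$.

\emph{Step 4: the set $\Omega_\alpha$.} Let $R=L/(2K')$. On $\cG_i$, set $p_i=\frac R{\delta L}w_iv_i$ and $y_i=\Exp_zp_i$. Then $R\le|p_i|\le2R<s_i$.

Fix a point $z$. Restrict the law of $(x_i,w_i)$ to $\{2R<s(z,x_i)\le K'L\}$, and map it to $T_zX$ by the formula for $p_i$. In polar coordinates, \eqref{line} and the monotonicity of $J_z$ show that
\begin{equation}\label{transfer}
\text{the image measure is at most }C\,J_z(p)\,dp .
\end{equation}
With Step~3, it follows that the law of $(z,y_1)$ restricted to $\cG_1$ has a density $\varphi_1$ with respect to $\mu_2$ that is bounded by a constant $C_*(n)$. Its mass is at least $1/2$. So $\Omega_\alpha=\{\varphi_1\ge1/4\}$ has measure at least $c_n=1/(4C_*)$.

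Let $E\subset\Omega_\alpha$ have measure at least $\alpha$. Call an index $i\ge1$ successful if $\cG_i$ holds and $(z,y_i)\in E$. The expected number of successful indices is at least $N\alpha/4\ge3$. So there are at least three of them with probability at least $1/N$. By symmetry, the indices $1,2,3$ are all successful with probability at least $N^{-4}$. Fix values of the other $(x_j,w_j)$ for which the conditional probability is at least $N^{-4}$, and put
$$f=\frac R{\delta L}\Big(h+\sum_{j\ne1,2,3}w_jd_{x_j}\Big).$$
When $1,2,3$ are successful, $(z,p_1,p_2,p_3)$ is a tripod with legs in $E$, because $d_{y_i}-d_{x_i}$ is minimal at $z$.

Now condition also on $(x_1,w_1)$ and $(x_2,w_2)$. By \eqref{law}, \eqref{amgm} and \eqref{line} with $i=3$, the law of $z$ restricted to this event is at most $C(n,N)J_z(p_3)\,d\mu(z)$, where $p_3=\nabla f(z)-p_1-p_2$. We integrate in $(x_1,w_1)$ and $(x_2,w_2)$ using \eqref{transfer}. We find that the tripods with legs in $E$ have $\tau$-measure at least $N^{-4}/C(n,N)$.
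\endproof

\section{A nilpotent subgroup of bounded index}

\subsection{A character with few conjugates}
Let $A\le\pi_1(M)$ and let $\chi\colon A\to\mathbb S^1$ be a character. We set
$$\vartheta_\chi(x,y)=\max\{|\arg\chi(b)|\colon b\in B_A(x,y)\}\in[0,\pi].$$
Cut the third quarter of $[z,y]$ into $m$ pieces, and let $V_m(\chi;z,y)$ be the sum of $\vartheta_\chi$ over these pieces.

\begin{prop}\label{step}
For $\beta\in(0,1)$ and $m\ge1$, there are positive constants $c(\beta)$, $T(\beta)$ and $C(\beta,m)$, depending also on $n$, with the following property. Let $\Gamma\le\pi_1(M)$, let $H$ be a normal subgroup of $\Gamma$ with $|H|>C(\beta,m)$, and let $E$ be $\beta$-rich. Then there are
\begin{itemize}
\item a characteristic subgroup $A$ of $H$, of index at most $C(\beta,m)$;
\item a character $\chi$ of $A$, of order at least $m$, with at most $1/c(\beta)$ conjugates under $\Gamma$;
\item a set $E'\subset E$ with $\mu_2(E')\ge c(\beta)$, on which $V_m(\chi;\cdot)\le T(\beta)$.
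\end{itemize}
\end{prop}

Note that $c(\beta)$ and $T(\beta)$ do not depend on $m$. The use of convolutions and of large Fourier coefficients below is standard in additive combinatorics; see for instance \cite{Gow}.

\proof
\emph{Step 1: notation.} Let $\eta=4^{-n}\beta/20$ and $\delta=\eta^8/256$. For a probability measure $\kappa$ on a finite group and a unitary representation $\psi$, write $\hat\kappa(\psi)=\sum_a\kappa(a)\psi(a)$. For a subset $B$, let $\hat B$ refer to the uniform measure on $B$. If $B$ has density at least $\eta$, Parseval's identity gives
\begin{equation}\label{parseval}
\sum_\psi\dim\psi\,\|\hat B(\psi)\|_{HS}^2\le1/\eta ,
\end{equation}
where $\psi$ runs over the classes of irreducible representations. In that case $\Spec B$ denotes the set of those $\psi$ for which the operator norm $\|\hat B(\psi)\|$ is at least $\delta$. Otherwise we put $\Spec B=\emptyset$.

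If $B\subset B'$ and $|B|\ge(1-\delta/4)|B'|$, then $\|\hat B(\psi)-\hat B'(\psi)\|\le\delta/2$. Sorting sets by their size and using \eqref{parseval}, we find an integer $N=N(\eta)$ with the following property. For any family of subsets that is totally ordered by inclusion, the representations in the union of their spectra have total dimension at most $N$.

By Jordan's theorem, there is $j=j(N)$ such that every finite subgroup of $U(N)$ has an abelian subgroup of index at most $j$. Fix an integer $q\ge\max\{2/\eta,\,I(j)m^N\}$. Let $G\le H$ be given by Lemma~\ref{sat}, and let $A=G[j]$. Taking $C(\beta,m)$ large, we may assume $|G|\ge2\eta^{-4}$.

Let $\psi$ be an irreducible representation of $G$ with $\dim\psi\le N$. Then $\psi(A)$ is abelian. By Clifford's theorem, $\psi|_A$ is a sum of conjugate characters, all of the same order $o$. If $\psi$ is nontrivial on $G[q]$, then $q<|\psi(G)|\le I(j)\,o^N$, and so $o\ge m$.

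Let $S(z,y)$ be the union of the sets $\Spec B_G(z,x)$, where $x$ runs over the maximal minimizing geodesic from $z$ through $y$. By Lemma~\ref{short}~a), these sets $B_G(z,x)$ are totally ordered. So $S(z,y)$ has total dimension at most $N$. It depends only on $z$ and on the direction of $[z,y]$ at $z$.

Take $f$ and $R$ as in the definition of richness, and set
$$B_0(z)=\{a\in G\colon f(a^{-1}z)\le f(z)\}.$$
Ordering each orbit by the values of $f$ shows that $B_0(z)$ has density at least $\eta$ outside a set of measure at most $\eta$. Call a tripod with legs in $E$ \emph{good} if:
\begin{itemize}
\item the set $B_0(z)$, and the sets $B_G$ of the first and last quarters of each leg, have density at least $\eta$;
\item the set $B_G$ of the second quarter of each leg maps onto $G/G[q]$.
\end{itemize}
By Corollary~\ref{comp}~b) and Lemmas~\ref{short} and~\ref{sat}, the good tripods have measure at least $\beta-(1+9\cdot4^n)\eta\ge\beta/2$.

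\emph{Step 2: a measure on each leg.} Let $(z,y)$ be a leg of a good tripod. We construct a probability measure on the set $B_G$ of each quarter. On the first and last quarters, whose sets we call $B'$ and $B''$, we take the uniform measures. On the second quarter we take the uniform measure on a system of representatives of $G/G[q]$. Its Fourier transform vanishes at every nontrivial irreducible $\psi$ that is trivial on $G[q]$.

For the third quarter, fix an integer $l$ with $2^{-l/2}<\delta$ and put $T=2\pi lN$. Consider the characters $\chi$ with $V_m(\chi;z,y)>T$ that occur in $\psi|_A$ for some $\psi\in\Spec B'$. There are at most $N$ of them. We scan the $m$ pieces in order and group them into blocks, each of which is given to one character. A character is waiting as long as it has received fewer than $l$ blocks. We close the current block as soon as the sum of $\vartheta_\chi$ over it reaches $\pi$ for some waiting $\chi$, and we give the block to this $\chi$. Each block uses less than $2\pi$ of the total sum of any waiting character. Since that sum exceeds $2\pi lN$, every character receives $l$ blocks.

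The set $B_A$ of a block given to $\chi$ contains an element $b$ with $\operatorname{Re}\chi(b)\le0$. Indeed, choose in each piece of the block an element that realizes $\vartheta_\chi$. If one of the arguments has modulus at least $\pi/2$, we take that element. Otherwise, the arguments of one sign have a sum of modulus at least $\pi/2$. We multiply the corresponding elements in order until the modulus of the argument first reaches $\pi/2$.

On the third quarter we take the ordered convolution, over all blocks, of the uniform measures on $\{1,b\}$. Its Fourier coefficient at each of the characters considered has modulus at most $2^{-l/2}<\delta$.

Let $\kappa$ be the ordered convolution of the four measures. By Lemma~\ref{short}~a), it is supported in $B_G(z,y)$. If $\|\hat\kappa(\psi)\|\ge\delta$, then each of the four factors has norm at least $\delta$. Hence:
\begin{itemize}
\item[$(*)$] If $\|\hat\kappa(\psi)\|\ge\delta$, then $\psi\in S(z,y)\cap S(y,z)$. If moreover $\psi$ is nontrivial, then $\psi|_A$ contains a character $\chi$ of order at least $m$ with $V_m(\chi;z,y)\le T$.
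\end{itemize}
Also, by \eqref{parseval}, the trace norms satisfy
\begin{equation}\label{wiener}
\sum_\psi\dim\psi\,\|\hat\kappa(\psi)\|_{\tr}\le\sum_\psi\dim\psi\,\|\hat B'(\psi)\|_{HS}\|\hat B''(\psi)\|_{HS}\le1/\eta .
\end{equation}

\emph{Step 3: a relation between the three legs.} Let $\kappa_1,\kappa_2,\kappa_3$ be the measures on the legs of a good tripod. Write $B_0=B_0(z)$ and
$$\varphi_i(a)=|G|\kappa_i(a)=\sum_\psi\dim\psi\,\tr\big(\hat\kappa_i(\psi)\psi(a)^*\big).$$
By \eqref{wiener}, every partial sum of this series is bounded by $1/\eta$. If $a\in B_0$ lies in the supports of the three $\kappa_i$, then $a^{-1}z$ minimizes $f+\sum|p_i|d_{y_i}$, and so $a=1$. Therefore the mean of $\varphi_1\varphi_2\varphi_3$ over $B_0$ is at most $\eta^{-4}/|G|\le1/2$. This mean equals
$$\sum_{\psi_1,\psi_2,\psi_3}\Big(\prod_i\dim\psi_i\Big)\tr\Big(\big(\hat\kappa_1(\psi_1)\otimes\hat\kappa_2(\psi_2)\otimes\hat\kappa_3(\psi_3)\big)\hat B_0(\psi_1\otimes\psi_2\otimes\psi_3)^*\Big).$$

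The part of $\varphi_i$ that comes from the $\psi$ with $\|\hat\kappa_i(\psi)\|<\delta$ has mean square at most $\delta/\eta$ on $G$. Removing these three parts changes the sum by at most $3\eta^{-3}\sqrt{\delta/\eta}$. Removing next the triples with $\|\hat B_0(\psi_1\otimes\psi_2\otimes\psi_3)\|<\delta$ changes it by at most $\delta\eta^{-3}$. The total change is at most $1/4$, while the trivial triple contributes $1$. So some other triple remains.

Thus every good tripod carries irreducible representations $\psi_1,\psi_2,\psi_3$, not all trivial, such that $\|\hat\kappa_i(\psi_i)\|\ge\delta$ and $\psi_1\otimes\psi_2\otimes\psi_3$ contains some $\psi_0\in\Spec B_0$.

\emph{Step 4: each $\psi_i$ occurs in many directions at $z$.} For $\varepsilon_1>0$, let
$$P(z)=\big\{\psi\colon\mu\{y\colon\psi\in S(z,y)\}\ge\varepsilon_1\big\}.$$
Then $|P(z)|\le N/\varepsilon_1$. We also put
$$\phi(\varepsilon)=n\int_{1/2}^2\min\{1,\varepsilon|1-t|^{-n}\}\,\frac{dt}t,$$
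which tends to $0$ with $\varepsilon$. We claim that the good tripods with $\psi_3\notin P(z)$ have measure at most $N^2\phi(\varepsilon_1)^{1/2}$.

Fix $z$, and write $J=J_z$ and $S(p)=S(z,\Exp_zp)$ for $p\in\cD_z$. Let $p_1,p_2$ be independent with law $J\,dp$, and let $p_3=\nabla f(z)-p_1-p_2$. Let $Q$ be the set of irreducible $\psi\notin P(z)$ that occur in some $\psi_0\otimes\bar\psi_1\otimes\bar\psi_2$ with $\psi_0\in\Spec B_0$, $\psi_1\in S(p_1)$ and $\psi_2\in S(p_2)$. Then $|Q|\le N^3$, and $Q$ does not depend on the length of $p_1$. The contribution of $z$ to the measure in question is at most
$$\tau_z=\EE\big[\un_{\{R\le|p_1|\le2R\}}\,J(p_3)\,|Q\cap S(p_3)|\big].$$

Let $p_1'=tp_1$ be as in Corollary~\ref{comp}~c), and let $p_3'=p_3+(1-t)p_1$ be the corresponding third vector. We condition on $p_2$ and on the direction of $p_1$. The Cauchy--Schwarz inequality gives
$$\tau_z^2\le N^3\,\EE\big[\un_{\{1/2\le t\le2\}}\,J(p_3)J(p_3')\,|(S(p_3)\cap S(p_3'))\setminus P(z)|\big].$$
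Since $J(p_2)\le1$, the expectation in $p_2$ is at most $\un_{\{1/2\le t\le2\}}\,e((1-t)p_1)$, where
$$e(\xi)=\int J(p)J(p+\xi)\,|(S(p)\cap S(p+\xi))\setminus P(z)|\,dp .$$
Now $e\le N$, and
$$\int e(\xi)\,d\xi=\sum_{\psi\notin P(z)}\mu\{y\colon\psi\in S(z,y)\}^2\le N\varepsilon_1 .$$
Hence $\int e((1-t)p)J(p)\,dp\le N\min\{1,\varepsilon_1|1-t|^{-n}\}$. Corollary~\ref{comp}~c) then gives $\tau_z^2\le N^4\phi(\varepsilon_1)$, which proves the claim.

The same bound holds for $\psi_1$ and $\psi_2$. We fix $\varepsilon_1$ so that $3N^2\phi(\varepsilon_1)^{1/2}\le\beta/8$.

\emph{Step 5: each $\psi_i$ occurs at many points.} Let $\varpi(\psi)=\mu\{z\colon\psi\in P(z)\}$, so that $\sum_\psi\varpi(\psi)\le N/\varepsilon_1$. For $\varepsilon_2>0$, let $P^*(z)$ be the set of $\psi\in P(z)$ with $\varpi(\psi)<\varepsilon_2$. Then
$$\int|P^*(z)\cap P^*(z')|\,d\mu_2(z,z')=\sum_{\varpi(\psi)<\varepsilon_2}\varpi(\psi)^2\le\varepsilon_2N/\varepsilon_1 .$$
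Consider
$$\tau^*=\int\un_{\{R\le s(y,z)\le2R\}}\,|S(y,z)\cap P^*(z)|\,d\mu_2(y,z).$$
Let $z'$ be a copy of $z$ that is conditionally independent of $z$, given $y$ and the direction of $[y,z]$ at $y$. These data determine $S(y,z)$. By symmetry between $z$ and $z'$, at the cost of a factor $2$ we may assume that $z'=[y,z]_t$ with $t<1$. The Cauchy--Schwarz inequality and Corollary~\ref{comp}~c) give
$$(\tau^*)^2\le2N\int_{1/2}^1\int|P^*(z)\cap P^*([y,z]_t)|\,d\mu_2(y,z)\,\frac{n\,dt}t .$$
For fixed $z$, the point $[y,z]_t$ has law at most $(1-t)^{-n}\mu$. Hence $(\tau^*)^2\le2N^2\phi(\varepsilon_2)/\varepsilon_1$. We fix $\varepsilon_2$ so that this bound gives $3\tau^*\le\beta/8$.

By $(*)$ and Steps 3 to 5, the good tripods with $\varpi(\psi_i)\ge\varepsilon_2$ for all $i$ have measure at least $\beta/4$. Let $\mathcal X$ be the set of characters of $A$ that occur in some $\psi|_A$ with $\varpi(\psi)\ge\varepsilon_2$. It has at most $N^2/(\varepsilon_1\varepsilon_2)$ elements. It is invariant under $\Gamma$, because $\Gamma$ preserves $\mu$, normalizes $G$ and $A$, and satisfies $B_G(ax,ay)=aB_G(x,y)a^{-1}$ for $a\in\Gamma$.

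Each of these tripods has a nontrivial $\psi_i$. So by $(*)$, it has a leg on which $V_m(\chi;\cdot)\le T$ for some $\chi\in\mathcal X$ of order at least $m$. One index $i$ and one $\chi$ serve for tripods of total measure at least
$$c(\beta):=\beta\varepsilon_1\varepsilon_2/(12N^2).$$
Then $E'=E\cap\{V_m(\chi;\cdot)\le T\}$ has measure at least $c(\beta)$. None of $N,T,\varepsilon_1,\varepsilon_2$ depends on $m$.
\endproof

\subsection{The nilpotent basis}
\proof[Proof of Theorem~\ref{main}, i)]
We first choose the constants. Let $c_n$ and $\beta(\alpha)$ be as in Proposition~\ref{rich}, and let $r=\lceil2(n+1)/c_n\rceil$. We set
$$\alpha_1=2^{-r-1}c_n,\qquad \alpha_{i+1}=\min\{\alpha_i,\,c(\beta(\alpha_i))\},\qquad T=\max_{i\le r}T(\beta(\alpha_i)).$$
The pairs that belong to at least $n+1$ of the sets $\Omega_{\alpha_1},\dots,\Omega_{\alpha_r}$ have measure at least $c_n/2$. So there are indices $i_0<\dots<i_n$ such that $E_0=\bigcap_j\Omega_{\alpha_{i_j}}$ has measure at least $\alpha_1$. Put $T'=2(n+1)T$ and fix $m=m(n)$ so large that
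\begin{equation}\label{choice}
\Big(\frac{T'+1}m\Big)^{n+1}<\frac{\alpha_{r+1}}{2(4m)^n}.
\end{equation}

Start from $\Gamma_0=H_0=\pi_1(M)$. Suppose that for some $j\le n$ we have a normal subgroup $H_j$ of $\Gamma_j$ and a set $E_j\subset E_0$ with $\mu_2(E_j)\ge\alpha_{i_j}$. Then $E_j$ is $\beta(\alpha_{i_j})$-rich. If $|H_j|\le C(\beta(\alpha_{i_j}),m)$, we stop. Otherwise Proposition~\ref{step} gives $A_j$, $\chi_j$ and a set $E_{j+1}\subset E_j$ of measure at least $\alpha_{i_j+1}$. We let $H_{j+1}=\ker\chi_j$, and we let $\Gamma_{j+1}$ be the stabilizer of $\chi_j$ in $\Gamma_j$. The group $\Gamma_{j+1}$ has bounded index and contains $H_{j+1}$ as a normal subgroup.

\emph{The process stops at some $l\le n$.} Otherwise we obtain $n+1$ characters $\chi_0,\dots,\chi_n$, each of order at least $m$, and all of them satisfy $V_m\le T$ on $E_{n+1}$. Let
$$F=\{(x,y)\colon\vartheta_{\chi_j}(x,y)\le T'/m\ \text{ for }j=0,\dots,n\}.$$
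For a pair in $E_{n+1}$, at least half of the $m$ pieces of the third quarter lie in $F$. By Corollary~\ref{comp}~b),
$$\mu_2(F)\ge\frac{\alpha_{r+1}}{2(4m)^n}.$$

On the other hand, let $t=(T'+1)/m$. For $(x,y)\in F$, the image of $B_{A_j}(x,y)$ in the cyclic group $A_j/H_{j+1}$ has density at most $t$. So $F\subset\bigcap_jF_j$, where $F_j=F(A_j,H_{j+1},t)$. The set $F_0\cap\dots\cap F_{j-1}$ is invariant under the action of $A_j$ on $y$. By Lemma~\ref{short}~b), intersecting it with $F_j$ multiplies its measure by at most $t$. Hence $\mu_2(F)\le t^{n+1}$, which contradicts \eqref{choice}.

\emph{Construction of the basis.} We intersect the groups $H_j$ and $A_j$ with $\Gamma_l$ and number them from the bottom. This gives normal subgroups
$$U_0\le U_1'\le U_1\le\dots\le U_l'\le U_l=\Gamma_l$$
of $\Gamma_l$. The order of $U_0$ and the indices $[U_i:U_i']$ are bounded. Each $U_i'/U_{i-1}$ is cyclic and central in $\Gamma_l/U_{i-1}$. Let $a_i\in U_i'$ represent a generator of it.

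We define $b_i=a_i^{e_i}$ and $N_i=\langle b_1,\dots,b_i\rangle$ by induction, with $N_0=\{1\}$, in such a way that $q_i=[U_i:N_i]$ is bounded. Once $N_{i-1}$ is known, put $K_i=U_{i-1}[q_{i-1}]$. This group is contained in $N_{i-1}$, is normal in $\Gamma_l$, and has bounded index $t_i$ in $U_{i-1}$. Set $e_i=t_1!\cdots t_{i-1}!$. Then
$$q_i\le[U_i:U_i']\,e_i\,q_{i-1},$$
so $q_i$ is bounded and the induction continues.

All conjugates of $a_i$ in $\Gamma_l$ lie in $a_iU_{i-1}$. So the centralizer of $a_iK_i$ in $\Gamma_l/K_i$ has index at most $t_i$, and it contains every power with exponent divisible by $t_i!$. Therefore $[b_i,b_j]\in K_i\subset N_{i-1}$ for $i<j$. Thus $b_1,\dots,b_l$ is a nilpotent basis of $N_l$ with $l\le n$. The index of $N_l$ in $\pi_1(M)$ is $q_l\,[\pi_1(M):\Gamma_l]$, which is bounded in terms of $n$.
\endproof

\end{document}
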